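\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gxg}{G\times G}
\newcommand{\kxk}{K\times K}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
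\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ric}{Ric}

\title{On the Mabuchi Functional of Unstable Group Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  V. Alexeev and L. Katzarkov showed that a destabilizing convex
  function on the polytope of a smooth compactification of a reductive
  group makes the Mabuchi functional unbounded below and excludes
  K\"ahler metrics of constant scalar curvature. We give a short proof
  of their theorem by comparing volume forms. It needs neither
  symplectic potentials nor a formula for the scalar curvature.
\end{abstract}

\maketitle

\section*{Introduction}

In 2002 Donaldson \cite{Don02} attached to a polarized toric manifold a
linear functional $\cL_a$ on the convex functions on its polytope. He
proved that if $\cL_a$ takes a negative value, then the Mabuchi
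functional has no lower bound and the K\"ahler class has no metric of
constant scalar curvature. Alexeev and Katzarkov \cite[Thm.~3.7]{AK}
extended this to smooth equivariant compactifications $V$ of a
reductive group $G$.

Their argument refers to the toric case for many details. The Mabuchi
functional of $V$ was later computed in full by Li, Zhou and Zhu
\cite[Prop.~3.1]{LZZ}, and for a larger class of varieties by Delcroix
\cite{Del20}. The theorem follows quickly from the formula of
\cite{LZZ}, and this is the most direct earlier proof that we know. It
rests on three pieces of work:
\begin{enumerate}
\item the description of the invariant metrics by symplectic potentials
  with Guillemin's boundary behavior \cite[Prop.~3.2]{AK}, including the
  fact that each such potential gives a smooth metric on all of $V$;
\item the complex Hessian of an invariant function on $G$
  \cite[Thm.~1.2]{Del17}, and the resulting fourth-order expression for
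  the scalar curvature \cite[Sec.~2]{LZZ}; and
\item repeated integration by parts of that expression, with control of
  its terms on the facets and on the Weyl walls \cite[Sec.~3]{LZZ}.
\end{enumerate}
One can also pass through test configurations \cite[Thm.~3.3]{AK} and
invoke the general theorems of \cite{Don05,BHJ}, which lie deeper than
the statement in question.

We prove the theorem (Theorem~\ref{thm:main} below) with none of these
tools. Let $\omega$ be an invariant metric with moment map $m$, and let
$f$ be the convex function. We deform the volume form $\omega^n$ in two
ways. Replacing $\omega$ by $\omega+\epsilon\Ric(\omega)$ moves the
facets of the polytope parallel to themselves, and the derivative in
$\epsilon$ produces $\cL_a(f)$ up to one error term. Moving each point
$p\in V$ by the group element $\exp(\frac t2\nabla f(m(p)))$ expands the
Haar measure of $G$. This one inequality gives the sign of the error
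term. It also shows that the motion is a diffeomorphism of $V$, which
yields a ray of smooth metrics along which the Mabuchi functional
decreases at least linearly. Beyond basic K\"ahler and toric geometry,
we quote only Weyl's dimension formula, the Cartan decomposition, and
classical theorems of Atiyah, Chevalley and Calabi.

Both deformations have been used before. Derivatives of the polarization
in the canonical direction enter the stability invariants of
Dervan--Legendre \cite{DL} and Boucksom--Jonsson \cite{BJ}. The second
deformation is a Hamiltonian flow in imaginary time \cite{MN}. It was
studied for torus actions by Leung and Wang \cite{LW}, and on the group
$G$ itself in \cite{BHKMN}. On a Weyl chamber it is a displacement
interpolation like that of McCann \cite{McC}. The volume formula in
Lemma~\ref{lem:volume} is due to Delcroix \cite[Cor.~1.3]{Del17}, and we
give a shorter derivation. Our contribution is to combine the two
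deformations so that they replace (1)--(3).

Section~\ref{sec:defs} fixes the definitions, and
Section~\ref{sec:overview} collects the classical facts. The proof
occupies Section~\ref{sec:proof}. In Section~\ref{sec:example} we test
the formulas on $\bP^3$.

\begin{notations}
  Let $K$ be a compact connected Lie group of dimension $n$, let $T$ be
  a maximal torus, of dimension $r$, and let $G\supset H$ be their
  complexifications. We write $W$ for the Weyl group and $\Lambda$ for
  the character lattice of $H$. Put $\fp=i\fk$ and $\fa=i\ft$. A
  $K$-invariant inner product on $\fp$ identifies $\Lambda_\bR$ with
  $\fa$, so that a character $\lambda$ has the value
  $e^{\la\lambda,\xi\ra}$ at $e^\xi$. The letter $\alpha$ runs over the
  positive roots, $2\rho=\sum\alpha$, and $\fa^+$ is the \emph{open}
  positive chamber. For a polytope $Q\subset\fa$ we put
  $Q^+=Q\cap\overline{\fa^+}$.

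  On $G$ and $V$, \emph{invariant} means invariant under $\kxk$, acting
  by left and right multiplication. We set
  $d^c\psi(v)=-\frac12d\psi(Jv)$, so that $dd^c=i\partial\bar\partial$.
\end{notations}

\section{Basic definitions from \cite{AK}}
\label{sec:defs}

Let $P\subset\fa$ be a $W$-invariant lattice polytope of dimension $r$.
It determines a projective $\gxg$-equivariant compactification $V$ of
$G$ with an ample linearized line bundle $L$, see \cite{AB} or
\cite[Sec.~2.1]{AK}. Over $G$ this bundle is trivialized by a
$\gxg$-invariant section, and for $k\gg0$
$$
H^0(V,L^k)=\bigoplus_{\lambda\in kP^+\cap\Lambda}\End E_\lambda
\subset\bC[G].
$$
Here $E_\lambda$ is the irreducible representation of highest weight
$\lambda$, and $\End E_\lambda$ is its space of matrix coefficients.
\emph{We assume throughout that $V$ is smooth.}

Let $H_d$ and $H_{d-1}$ be the two top homogeneous parts of the
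polynomial $\dim\End E_\lambda$. Weyl's formula
$\dim E_\lambda=\prod\la\alpha,\lambda+\rho\ra/\la\alpha,\rho\ra$ gives
\begin{equation}\label{eq:weyl}
  H_d(x)=\prod_\alpha\frac{\la\alpha,x\ra^2}{\la\alpha,\rho\ra^2},
  \qquad H_{d-1}=\partial_\rho H_d,
\end{equation}
where $\partial_\rho$ is the derivative in the direction $\rho$. Let
$d\mu$ be the Lebesgue measure on $\fa$ normalized by $\Lambda$. On a
facet of $P$ with primitive outward normal $\nu\in\Lambda^*$, the lattice
measure $d\sigma$ is given by $d\mu=d\sigma\,d\la x,\nu\ra$. Set
$$
\cL_a(f)=\int_{\partial P^+}fH_d\,d\sigma
+2\int_{P^+}fH_{d-1}\,d\mu-a\int_{P^+}fH_d\,d\mu,
$$
where the constant $a$ is determined by $\cL_a(1)=0$. The walls do not
contribute to the first integral, since $H_d$ vanishes on them.

\begin{definition}
  Let $P^*$ be the union of the interior of $P$ and the relative
  interiors of its facets. We denote by $\cC$ the set of $W$-invariant
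  convex functions on $P^*$ for which the three integrals above converge
  absolutely.
\end{definition}

The hypothesis of \cite[Thm.~3.7]{AK} reads $f\in C^1$, with convexity
and $W$-invariance understood. Neither can be dropped, see
Section~\ref{sec:example}. The set $\cC$ contains the convex
$W$-invariant functions that are continuous on $P$, and also the
$W$-invariant members of the class $\cC_1$ of \cite{Don02}. So it covers
both readings of that hypothesis.

We consider K\"ahler metrics $\omega\in2\pi c_1(L)$. The scalar
curvature is defined by $S\,\omega^n=n\Ric(\omega)\wedge\omega^{n-1}$,
and $\bar S$ denotes its average. The \emph{Mabuchi functional} is
determined up to a constant by
\begin{equation}\label{eq:mabuchi}
  \frac{d}{dt}\cM(\omega_t)=
  -\int_V\dot\varphi_t\,\bigl(S(\omega_t)-\bar S\bigr)\,\omega_t^n,
  \qquad\omega_t=\omega+dd^c\varphi_t.
\end{equation}
Our K\"ahler class, $\cL_a$ and $\cM$ differ from those of \cite{AK} by
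positive factors, which do not affect the theorem.

\section{Overview of the classical tools}
\label{sec:overview}

\subsection{Cartan decomposition}

Let $\Sigma$ be the quotient of $\kxk$ by $(k,k')\sim(kh,h^{-1}k')$,
$h\in T$, and let $d\kappa$ be its invariant probability measure. The
map $(k,k',\xi)\mapsto ke^{\xi/2}k'$ identifies $\Sigma\times\fa^+$ with
a dense open subset $G^\circ\subset G$ of full measure. On this subset
the Haar measure of $G$, suitably scaled, is
\begin{equation}\label{eq:haar}
  dg=\prod_\alpha\sinh^2\frac{\la\alpha,\xi\ra}{2}\;d\mu(\xi)\,d\kappa,
\end{equation}
see \cite[Thm.~7.39]{Kna02} and \cite[Prop.~5.28]{Kna86}. We identify
measures with forms of top degree using the complex orientation.

\subsection{Potentials and moment maps}
\label{sec:moment}

For a smooth invariant function $\psi$ on $G$, define a $W$-invariant
function $\psi_T$ on $\fa$ and a map $m_\psi\colon G\to\fp$ by
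$$
\psi_T(\xi)=\psi(e^{\xi/2}),\qquad
\la m_\psi(p),Y\ra=\frac{d}{ds}\Big|_{s=0}\psi(e^{sY/2}p)
=d^c\psi(iYp).
$$
Then $m_\psi(kpk')=\Ad_km_\psi(p)$. In particular $m_\psi(e^{\xi/2})$ is
fixed by $T$, so it lies in $\fa$, and therefore
\begin{equation}\label{eq:moment}
  m_\psi(ke^{\xi/2}k')=\Ad_k\nabla\psi_T(\xi).
\end{equation}

Suppose that $\psi=-\log|s_0|^2$, where $s_0$ is a $\gxg$-invariant
trivialization over $G$ of a linearized line bundle on $V$, equipped
with a smooth invariant Hermitian metric. We call such functions, and
their real linear combinations, \emph{potentials}. The curvature
$dd^c\psi$ of a potential extends smoothly to $V$. Moreover,
\begin{equation}\label{eq:cocycle}
  (g,p)\longmapsto\psi(gp)-\psi(p)
  \quad\text{extends smoothly to }G\times V.
\end{equation}
Indeed, for $\psi=-\log|s_0|^2$ this function is $\log(|v|^2/|gv|^2)$,
where $v$ is any nonzero vector in the fiber over $p$. Hence $m_\psi$
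extends smoothly to $V$ as well. By Cartan's formula it is a moment map
for the left action of $K$ and the form $dd^c\psi$.

An invariant K\"ahler metric $\omega\in2\pi c_1(L)$ provides two
potentials, $\phi$ and $\gamma$, with
$$
\omega=dd^c\phi,\qquad\omega^n=e^{-\gamma}dg,\qquad
\Ric(\omega)=dd^c\gamma.
$$
The first comes from $L$, by the $\partial\bar\partial$-lemma and
averaging. The second comes from the anticanonical bundle, which has a
$\gxg$-invariant trivialization over $G$ because $\det\Ad=1$.

\subsection{The toric subvariety}
\label{sec:toric}

The closure $Z$ of $H$ in $V$ is a component of the fixed locus of $H$
acting by conjugation. So it is a smooth projective toric variety. Each
$H$-orbit $Z_\nu\subset Z$ of codimension one corresponds to a primitive
vector $\nu\in\Lambda^*$, as follows. If $z_1,\dots,z_r$ is a basis of
characters whose pairings with $\nu$ are $-1,0,\dots,0$, then
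\begin{equation}\label{eq:chart}
  (z_1,\dots,z_r)\colon H\cup Z_\nu\simeq\bC\times(\bC^*)^{r-1},
  \qquad Z_\nu=\{z_1=0\}.
\end{equation}
Thus $e^{(\xi+s\nu)/2}$ converges to a point of $Z_\nu$ as
$s\to+\infty$, and every $T$-orbit in $Z_\nu$ contains such a limit.

Let $\psi$ be a potential for which $dd^c\psi$ is K\"ahler on $V$. Then
$m_\psi\colon Z\to\fa$ is a moment map for $T$, and the Hessian
$D^2\psi_T$ is positive definite. By Atiyah's theorem
\cite[Thm.~2]{Ati}, see also \cite[Sec.~4.2]{Ful}:
\begin{enumerate}
\item $P_\psi=m_\psi(Z)$ is a convex polytope, and $\nabla\psi_T$ is a
  diffeomorphism of $\fa$ onto its interior;
\item the facets of $P_\psi$ correspond to the orbits $Z_\nu$, and
  $m_\psi(Z_\nu)$ is the relative interior of the facet with outward
  normal $\nu$.
\end{enumerate}
We have $P_\phi=P$. Indeed, for $k\gg0$ the sections of $L^k$ have no
common zero, and their restrictions to $H$ span a set of characters with
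convex hull $kP$. So $\phi_T$ differs from the support function of $P$
by a bounded function.

Finally, let $f$ be a smooth $W$-invariant convex function on $\fa$ or
on $P$. Monotonicity of $\nabla f$ between a point $x$ and its
reflection in the wall $\alpha^\perp$ gives
\begin{equation}\label{eq:dominant}
  \la\alpha,\nabla f(x)\ra\ge0\qquad\text{for }x\in\fa^+.
\end{equation}
This applies to $\psi_T$. Since the $W$-equivariant bijection
$\nabla\psi_T$ matches walls with walls, it maps $\fa^+$ onto the
interior of $P_\psi^+$.

\subsection{Invariant polynomials and invariant metrics}
\label{sec:invariant}

By Chevalley's restriction theorem \cite[Sec.~23.1]{Hum}, a
$W$-invariant polynomial $f$ on $\fa$ extends to a $K$-invariant
polynomial on $\fp$. We denote the extension by $F$. For $x\in\fa$ the
vector $\nabla F(x)$ is fixed by $T$, so it equals $\nabla f(x)$.

By Calabi's theorem \cite{Cal}, if a K\"ahler metric on a compact
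complex manifold $V$ has constant scalar curvature, then it is invariant
under a maximal compact subgroup of $\Aut^0(V)$. Such subgroups are all
conjugate, and $\Aut^0(V)$ acts trivially on cohomology. So if
$2\pi c_1(L)$ contains a metric of constant scalar curvature, it
contains a $\kxk$-invariant one.

\section{Two deformations of the volume form}
\label{sec:proof}

\begin{lemma}[cf. {\cite[Cor.~1.3]{Del17}}]\label{lem:volume}
  There are an $\fa$-valued $1$-form $\theta$ on $\Sigma$ and a constant
  $c>0$ such that every smooth invariant function $\psi$ on $G$
  satisfies, on $G^\circ$,
  \begin{equation}\label{eq:volume}
    d^c\psi=\la x,\theta\ra,\qquad
    (dd^c\psi)^n=c\,H_d(x)\det(D^2\psi_T)\,d\mu(\xi)\,d\kappa,
  \end{equation}
  where $x=\nabla\psi_T(\xi)$. In particular, if $\psi$ is a potential
  and $dd^c\psi$ is K\"ahler on $V$, then $x$ pushes $(dd^c\psi)^n$
  forward to the measure $c\,H_d\,d\mu$ on $P_\psi^+$.
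\end{lemma}

\begin{proof}
  Let $i\theta$ be the $\ft$-component of $k^{-1}dk+dk'\,k'^{-1}$. This
  form is invariant and descends to $\Sigma$, so it is enough to check
  the first formula at $p=e^{\xi/2}$. For $Y\in\fp$ we have
  $d^c\psi(iYp)=\la x,Y\ra$ by \eqref{eq:moment}, and in the same way
  $d^c\psi(p\,iY)=\la x,Y\ra$. For $\eta\in\fa$ we have
  $d^c\psi(\eta p)=-\frac12d\psi(i\eta p)=0$. This proves the first
  formula, and hence
  $$
  dd^c\psi=\sum_{j=1}^r dx_j\wedge\theta_j+\la x,d\theta\ra
  $$
  in an orthonormal basis of $\fa$.

  The tangent space of $\Sigma$ at the base point is the sum of $\ft$
  and two copies of each root plane $\fk_\alpha\subset\fk$. By the
  Maurer--Cartan equation, $\la x,d\theta\ra$ is the direct sum of the
  forms $\pm\la x,i[\,\cdot\,,\cdot\,]\ra$ on the two copies of $\fk$.
  So it vanishes on $\ft$ and is block diagonal, and its block on each
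  copy of $\fk_\alpha$ is $\la\alpha,x\ra$ times a fixed area form.
  Therefore $(dd^c\psi)^n$ is a fixed multiple of
  $\prod\la\alpha,x\ra^2\,dx_1\wedge\dots\wedge dx_r\wedge d\kappa$.
  This is the second formula, and the case $\psi=\phi$ shows that $c>0$.
  The last assertion is the change of variables $\xi\mapsto x$.
\end{proof}

In the next three statements, $\omega=dd^c\phi$ is an arbitrary
invariant K\"ahler metric in $2\pi c_1(L)$, and $f$ is a $W$-invariant
polynomial with extension $F$. We write $m=m_\phi$ and
$x=\nabla\phi_T(\xi)$. The error term mentioned in the introduction is
$$
\cD(\omega,f)=\int_V\la m_\gamma,\nabla F(m)\ra\,\omega^n
-2c\int_{P^+}(\partial_\rho f)\,H_d\,d\mu .
$$
The first deformation moves the K\"ahler class.

\begin{proposition}\label{prop:identity}
  One has $\bar S=a$ and
  $$
  \int_V(S-a)\,F(m)\,\omega^n=c\,\cL_a(f)-\cD(\omega,f).
  $$
\end{proposition}

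\begin{proof}
  For small $\epsilon$, the form
  $\omega+\epsilon\Ric(\omega)=dd^c(\phi+\epsilon\gamma)$ is K\"ahler.
  Put $P_\epsilon=P_{\phi+\epsilon\gamma}$. By \eqref{eq:moment} and
  Lemma~\ref{lem:volume},
  \begin{equation}\label{eq:family}
    \int_VF(m+\epsilon m_\gamma)\,
    \bigl(\omega+\epsilon\Ric(\omega)\bigr)^n
    =c\int_{P_\epsilon^+}fH_d\,d\mu .
  \end{equation}
  We will differentiate this at $\epsilon=0$. For $p\in Z_\nu$, the
  facet of $P_\epsilon$ with normal $\nu$ passes through
  $m(p)+\epsilon m_\gamma(p)$. So the value of $\la\,\cdot\,,\nu\ra$ on
  this facet changes at the constant rate $w_\nu=\la m_\gamma(p),\nu\ra$.

  We need $w_\nu$ only for the facets of $P$ that meet $\fa^+$. For such
  a facet, choose $\xi_0$ so that the point
  $p=\lim_{s\to+\infty}e^{(\xi_0+s\nu)/2}$ has $m(p)\in\fa^+$. Then
  $\nabla\phi_T(\xi_0+s\nu)$ tends to $m(p)$, and therefore
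  $\xi_0+s\nu\in\fa^+$ for all large $s$. By \eqref{eq:haar} and
  \eqref{eq:volume}, on $\fa^+$ we have
  $$
  \gamma_T=\sum_\alpha\log\sinh^2\frac{\la\alpha,\xi\ra}2
  -\log\det D^2\phi_T-\log\bigl(cH_d(x)\bigr).
  $$
  Put $\xi=\xi_0+s\nu$ and let $s\to+\infty$. The last term stays
  bounded. Each $\la\alpha,\xi\ra$ is either a positive constant or
  tends to $+\infty$, so the sum is $2s\la\rho,\nu\ra+O(1)$. In the chart
  \eqref{eq:chart}, $\det D^2\phi_T$ is a constant multiple of
  $|z_1\cdots z_r|^2\det(g_{j\bar k})$, where $(g_{j\bar k})$ is the
  matrix of the metric $\omega|_Z$. Here $\det(g_{j\bar k})$ has a
  positive limit, $|z_1|^2$ is proportional to $e^{-s}$, and the other
  $z_j$ are constant. So $\log\det D^2\phi_T=-s+O(1)$, and altogether
  $$
  \gamma_T(\xi_0+s\nu)=s\bigl(1+2\la\rho,\nu\ra\bigr)+O(1).
  $$
  By \eqref{eq:moment}, the derivative of the left side in $s$ tends to
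  $w_\nu$. Hence $w_\nu=1+2\la\rho,\nu\ra$.

  The derivative of \eqref{eq:family} at $\epsilon=0$ now reads
  \begin{align*}
    \int_V\bigl(S\,F(m)+\la m_\gamma,\nabla F(m)\ra\bigr)\,\omega^n
    &=c\int_{\partial P^+}\bigl(1+2\la\rho,\nu\ra\bigr)fH_d\,d\sigma\\
    &=c\int_{\partial P^+}fH_d\,d\sigma
      +2c\int_{P^+}\partial_\rho(fH_d)\,d\mu .
  \end{align*}
  The second equality is the divergence theorem for the polynomial
  $fH_d$, which vanishes on the walls. By \eqref{eq:weyl},
  $\partial_\rho(fH_d)=fH_{d-1}+(\partial_\rho f)H_d$. The case $f=1$
  gives $\bar S=a$. For general $f$, subtracting
  $a\int_VF(m)\,\omega^n=ac\int_{P^+}fH_d\,d\mu$ gives the formula.
\end{proof}

The second deformation moves the points of $V$. For $t\ge0$ define a
smooth $\kxk$-equivariant map
$$
\tau_t\colon V\to V,\qquad
\tau_t(p)=\exp\Bigl(\frac t2\,\nabla F\bigl(m(p)\bigr)\Bigr)\,p .
$$
It preserves $G$ and $V\setminus G$. By \eqref{eq:moment},
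\begin{equation}\label{eq:tau}
  \tau_t(ke^{\xi/2}k')=ke^{\xi_t/2}k',
  \qquad\text{where }\xi_t=\xi+t\nabla f(x).
\end{equation}

\begin{proposition}\label{prop:expansion}
  If $f$ is convex on $P$, then $\tau_t$ is a diffeomorphism of $V$ for
  every $t\ge0$, and $\cD(\omega,f)\ge0$.
\end{proposition}

\begin{proof}
  For $\xi\in\fa^+$ we have $\la\alpha,\nabla f(x)\ra\ge0$ by
  \eqref{eq:dominant}. So $\tau_t$ maps $G^\circ=\Sigma\times\fa^+$ into
  itself, and it is the identity on the factor $\Sigma$. By
  \eqref{eq:haar},
  \begin{equation}\label{eq:jacobian}
    \frac{\tau_t^*dg}{dg}
    =\det\bigl(I+t\,D^2f\,D^2\phi_T\bigr)
    \prod_\alpha
    \frac{\sinh^2(\la\alpha,\xi_t\ra/2)}{\sinh^2(\la\alpha,\xi\ra/2)}
    \;\ge\;e^{2t\,\partial_\rho f(x)}\;\ge\;1 .
  \end{equation}
  Indeed, the product of a positive semidefinite matrix and a positive
  definite one has nonnegative eigenvalues, and
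  $\sinh(u+v)\ge e^v\sinh u$ for $u,v\ge0$.

  By \eqref{eq:cocycle}, the function $\delta_t=\gamma\circ\tau_t-\gamma$
  extends smoothly to $[0,\infty)\times V$. It vanishes at $t=0$, and its
  derivative in $t$ there is $\la m_\gamma,\nabla F(m)\ra$. Since
  $\omega^n=e^{-\gamma}dg$, inequality \eqref{eq:jacobian} says that on
  $G^\circ$
  \begin{equation}\label{eq:expansion}
    \tau_t^*\omega^n\;\ge\;e^{2t\,\partial_\rho f(x)-\delta_t}\,\omega^n
    \;\ge\;e^{-\delta_t}\,\omega^n .
  \end{equation}
  By continuity, $\tau_t^*\omega^n\ge e^{-\delta_t}\omega^n>0$ on all of
  $V$. So $\tau_t$ is an orientation-preserving local diffeomorphism of a
  compact connected manifold, and hence a covering. It is homotopic to
  $\tau_0=\mathrm{id}$, so it has degree one and is a diffeomorphism.

  Now integrate the first inequality of \eqref{eq:expansion}, using
  $\int_V\tau_t^*\omega^n=\int_V\omega^n$ and $e^y\ge1+y$. We get
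  $$
  \int_V\delta_t\,\omega^n\;\ge\;
  2t\int_{G^\circ}\partial_\rho f(x)\,\omega^n
  =2tc\int_{P^+}(\partial_\rho f)\,H_d\,d\mu .
  $$
  Dividing by $t$ and letting $t\to0$ gives $\cD(\omega,f)\ge0$.
\end{proof}

\begin{lemma}\label{lem:ray}
  If $f$ is convex on $P$, then there is a smooth path of invariant
  K\"ahler metrics $\omega_t=dd^c\phi_t$ in $2\pi c_1(L)$, defined for
  all $t\ge0$, with $\phi_0=\phi$ and $\dot\phi_t=-F(m_{\phi_t})$.
\end{lemma}

\begin{proof}
  Since $\tau_t$ is a diffeomorphism, the formula
  \begin{equation}\label{eq:ray}
    \phi_t\circ\tau_t=\phi+t\bigl(\la m,\nabla F(m)\ra-F(m)\bigr)
  \end{equation}
  defines an invariant function $\phi_t$ on $G$. By \eqref{eq:cocycle},
  $(\phi_t-\phi)\circ\tau_t$ extends smoothly to $[0,\infty)\times V$,
  and hence so does $\phi_t-\phi$. Thus $\phi_t$ is the potential of a
  smooth invariant Hermitian metric on $L$.

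  Evaluate \eqref{eq:ray} at $e^{\xi/2}$ and take the differential in
  $(\xi,t)$. The terms $t\la\nabla f(x),dx\ra$ cancel, and we obtain
  $$
  d\bigl[(\phi_t)_T(\xi_t)\bigr]=\la x,d\xi_t\ra-f(x)\,dt .
  $$
  The determinant in \eqref{eq:jacobian} is nonzero, so $(\xi_t,t)$ are
  local coordinates. Therefore
  $$
  \nabla(\phi_t)_T(\xi_t)=x,\qquad(\dot\phi_t)_T(\xi_t)=-f(x).
  $$
  By \eqref{eq:moment} and density, $\dot\phi_t=-F(m_{\phi_t})$ on $V$.
  By \eqref{eq:volume} and \eqref{eq:tau},
  $\tau_t^*d^c\phi_t=\la x,\theta\ra=d^c\phi$ on $G^\circ$, whence
  $\tau_t^*\omega_t=\omega$ on $V$. So the real $(1,1)$-form $\omega_t$
  is nondegenerate for all $t\ge0$. It is positive for $t=0$, and
  therefore for all $t\ge0$.
\end{proof}

It remains to reduce the general case to that of polynomials.

\begin{lemma}\label{lem:approx}
  If $\cL_a(f)<0$ for some $f\in\cC$, then $\cL_a$ is negative on some
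  $W$-invariant polynomial that is convex on $P$.
\end{lemma}

\begin{proof}
  Choose a dense sequence in the interior of $P$, and a supporting affine
  function of $f$ at each of its points. Let $f_j$ be the maximum of the
  first $j$ of these functions and their $W$-translates. Then
  $f_1\le f_j\le f$ on $P^*$, and $f_j\to f$ in the interior. The two
  integrals over $P^+$ converge by dominated convergence, and the
  boundary integral of $f_j$ is at most that of $f$. So $\cL_a(f_j)<0$
  for some $j$.

  The function $f_j$ is convex on all of $\fa$. Mollify it and add a
  small positive multiple of $|x|^2$, so that the Hessian becomes
  positive definite. Approximate the result by a polynomial in the
  $C^2$-norm on $P$, and average over $W$. This gives $W$-invariant
  polynomials, convex on $P$, that converge to $f_j$ uniformly on $P$.
  The functional $\cL_a$ is continuous under uniform convergence.
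\end{proof}

\begin{theorem}[{\cite[Thm.~3.7]{AK}}]\label{thm:main}
  Let $(V,L)$ be a smooth polarized equivariant compactification of $G$,
  and assume that $\cL_a(f)<0$ for some $f\in\cC$. Then the infimum of
  $\cM$ over the invariant K\"ahler metrics in $2\pi c_1(L)$ is
  $-\infty$. Moreover, no K\"ahler metric in this class, invariant or
  not, has constant scalar curvature.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:approx} we may assume that $f$ is a polynomial. By
  Propositions~\ref{prop:identity} and~\ref{prop:expansion}, \emph{every}
  invariant metric $\omega=dd^c\phi$ in the class satisfies
  \begin{equation}\label{eq:key}
    \int_V(S-\bar S)\,F(m_\phi)\,\omega^n\;\le\;c\,\cL_a(f)\;<\;0 .
  \end{equation}
  So no invariant metric has constant scalar curvature. By
  Section~\ref{sec:invariant}, no other metric in the class does either.

  Along the path of Lemma~\ref{lem:ray}, the derivative
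  \eqref{eq:mabuchi} is the left side of \eqref{eq:key} for the metric
  $\omega_t$. Hence
  $\cM(\omega_t)\le\cM(\omega)+tc\,\cL_a(f)$, which tends to $-\infty$.
\end{proof}

\begin{remark}
  If $u$ is the Legendre transform of $\phi_T$, then that of $(\phi_t)_T$
  is $u+tf$. So our path is the usual affine ray of symplectic
  potentials, as in \cite{Don02}. The determinant and the product in
  \eqref{eq:jacobian} correspond to the two terms of the nonlinear part
  of the Mabuchi functional in \cite[Sec.~3]{LZZ}. The rates
  $1+2\la\rho,\nu\ra$ appear there as coefficients of boundary terms.
\end{remark}

\section{The example of projective space}
\label{sec:example}

Take $G=\PGL_2$, and identify $\Lambda$ with $\bZ$ so that $\alpha=1$ and
$\rho=\frac12$. The polytope $P=[-1,1]$ gives $V=\bP^3$ and $L=\cO(2)$.
Here $\dim\End E_\lambda=(2\lambda+1)^2$, so $H_d=4x^2$, $H_{d-1}=4x$,
$a=6$ and
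$$
\cL_a(f)=4f(1)+8\int_0^1xf\,dx-24\int_0^1x^2f\,dx .
$$
The Fubini--Study metric has $\phi_T=2\log(2\cosh(\xi/2))$ and
$\gamma=2\phi+\mathrm{const}$, so $S=6$. The endpoint of $P_\epsilon^+$
moves at the rate $2$, which equals $1+2\la\rho,\nu\ra$. For $f=x^2$ we
find
$$
\cL_a(f)=\frac65,\qquad
\cD(\omega,f)=c\int_0^1(4x^2-2x)\,4x^2\,dx=\frac{6c}5 ,
$$
in agreement with Proposition~\ref{prop:identity}.

This example also explains the hypotheses on $f$. The function $-x^2$ is
$W$-invariant but not convex, and $\cL_a(-x^2)=-\frac65$. The function
$-x$ is convex but not $W$-invariant, and $\cL_a(-x)=-\frac23$. Since
$\bP^3$ has a metric of constant scalar curvature, Theorem~\ref{thm:main}
would be false without either assumption.

\end{document}
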